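\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{On the number of holes in lattice packings by Lee spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Golomb--Welch conjecture, recently proved by Chen, Huang and Luo, says that Lee spheres of radius $r\ge2$ do not tile $\Z^n$ for $n\ge3$. We ask how close a lattice packing can come to a tiling. For every $r\geq2$ and all large $n$, we show that its density is less than $1-\frac{1}{(r+2)(2n+1)}$. So the number of holes per period is at least of order $n^{r-1}$, and it exceeds $n/4$ when $r=2$. This answers, in all large dimensions, a question of Xu and Zhou on packings with few holes. The same proof shows that linear diameter perfect Lee codes of a given even distance at least $8$ exist in only finitely many dimensions, and that abelian Cayley graphs of a given diameter at least $2$ miss their Moore bound by at least a constant times the degree.
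\end{abstract}
\maketitle

\section{Introduction}
The \emph{Lee weight} of $x\in\Z^n$ is $|x|=\sum_i|x_i|$, and the \emph{Lee sphere} of radius $r$ is
\[S(n,r)=\{x\in\Z^n:|x|\le r\}.\]
A \emph{linear Lee code} is a subgroup $L$ of finite index in $\Z^n$. Its \emph{minimum distance} is the least weight of a nonzero vector in $L$. When this is at least $2r+1$, the translates of $S(n,r)$ by $L$ form a \emph{lattice packing} of $\Z^n$. Its density is
\[\frac{|S(n,r)|}{|S(n,r)|+\epsilon},\qquad\text{where }\epsilon=[\Z^n:L]-|S(n,r)|\]
counts the uncovered cosets of $L$, or \emph{holes}. The code is \emph{perfect} if $\epsilon=0$.

Golomb and Welch \cite{GW} conjectured that $S(n,r)$ does not tile $\Z^n$ when $n\ge3$ and $r\ge2$; the history is told in \cite{HK}. Leung and Zhou \cite{LZ} settled the lattice case for $r=2$. In 2026, Chen, Huang and Luo proved the conjecture for lattices \cite{CHL1} and for arbitrary sets of centres \cite{CHL2}. Thus $\epsilon\ge1$ whenever $n\geq3$ and $r\geq2$.

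Much less is known about how large $\epsilon$ must be. For $r=2$, Xu and Zhou \cite{XuZ} excluded $\epsilon=1$ when $n\equiv0,3,4\pmod 6$, and Zhou and Zhou \cite{ZZ} excluded it for all $n$ outside a list of twelve values. Both proofs depend on the structure of abelian groups of order $2(n^2+n+1)$. Xu and Zhou asked whether a similar result holds for every $\epsilon$ that is small compared with $n$, and pointed out that the order of the group changes with $\epsilon$. They also asked for better bounds on the density of $2$-quasi-perfect linear codes, that is, those with packing radius $2$ and covering radius $3$. On the constructive side, Xiao and Zhou \cite{XiZ} found lattice packings whose density tends to $2^r/((2r+1)\,r!)$, and to $2/3$ for $r=2$.

Our main result treats all small $\epsilon$ at once, for every radius.

\begin{theorem}\label{th:main}
For every $r\ge2$ there is an $n_0(r)$ such that, for $n\ge n_0(r)$, every lattice packing of $\Z^n$ by $S(n,r)$ has density less than
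\[1-\frac{1}{(r+2)(2n+1)}.\]
In particular $\epsilon>\frac{(2n)^{r-1}}{(r+2)\,r!}(1-o(1))$, and $\epsilon>n/4$ when $r=2$.
\end{theorem}

For $r=2$ this answers the first question of \cite{XuZ} in all large dimensions and gives an upper bound for the second. By \cite[Theorem 1.1]{CHL1}, there is no lattice tiling by $S(n,r)$ for $n\ge 3$ and $r\ge2$. Applying this to $n<n_0(r)$, we get a constant $\alpha_r>0$ such that the density is at most $1-\alpha_r/n$ for \emph{all} $n\ge3$. The proofs below do not use that theorem.

There is a companion result for even distances. Put
\[DS(n,r)=S(n,r)\cup(S(n,r)+e_1).\]
This set has diameter $2r+1$, so a linear code of minimum distance $2r+2$ has index at least $|DS(n,r)|$. The code is \emph{diameter perfect} if equality holds. Etzion \cite{Et} asked whether such codes exist for $n\geq3$ and distance greater than $4$, apart from one example with $n=3$ and distance $6$; see also \cite{HA}. Zhang and Ge \cite{ZG} showed that linear ones of distance $6$ exist, for $n\ge 3$, exactly when $n=3$ or $11$.

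\begin{theorem}\label{th:even}
Let $r\ge3$ and let $n$ be sufficiently large. Every linear Lee code $L\subseteq\Z^n$ of minimum distance at least $2r+2$ satisfies
\[\frac{|DS(n,r)|}{[\Z^n:L]}<1-\frac1{2n(r+2)}.\]
In particular, $L$ is not a diameter perfect code of distance $2r+2$.
\end{theorem}

The method also applies to the degree-diameter problem. Let $M(d,r)$ be the coefficient of $X^r$ in
\[\frac{(1+X)^d}{(1-X)(1-X^2)^{\lfloor d/2\rfloor}}.\]
This is the Moore bound for abelian Cayley graphs of degree $d$ and diameter $r$; see \cite{DF}. We have $M(2n,r)=|S(n,r)|$ and $M(d,2)=\lfloor d^2/2\rfloor+d+1$. For even $d\ge6$ and $r\ge2$, the bound was lowered by $1$ in \cite{LZ,CHL1}.

\begin{theorem}\label{th:cayley}
For every $r\ge2$ there is a $\beta_r>0$ such that every abelian Cayley graph of diameter at most $r$ and sufficiently large degree $d$ has at most $M(d,r)-\beta_rd$ vertices.
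\end{theorem}

Our starting point is taken from \cite[Section 3]{CHL1}. In a lattice tiling, the vectors of weight at most $r+1$ representing a typical element $g$ of $\Z^n/L$ partition the signed coordinate directions. Counting the directions gives a congruence modulo $r+1$, which for $r=2$ is the congruence modulo $3$ of \cite{LZ,XuZ}. Adding them up gives a short representative of a multiple of $g$. The paper \cite{CHL1} combines these identities with moment inequalities, collision counts and character bounds, and Lemmas \ref{le:pairs}--\ref{le:moments} below are simple estimates of the same kinds.

The identities remain true at every element that is not adjacent to a hole. Our contribution is to derive a contradiction from them that survives the loss of a constant proportion of the group and uses no arithmetic information about its order. We find an integer $m$ such that $mg$ has a short representative for a positive proportion of all $g$. Then we show that multiplication by $m$ would have to be zero or the inverse of doubling, and we rule out both.

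In Section \ref{sec:group} we deduce the three theorems from a single statement about abelian groups. That statement is proved in Section \ref{sec:main}. Section \ref{sec:concluding} discusses what remains open.

\section{Reduction to a problem on abelian groups}\label{sec:group}
Fix $r\ge2$. Let $\Gamma=\Z^n\times(\Z/2\Z)^s$, with standard generators $e_1,\dots,e_{n+s}$. The elements of
\[U=\{\pm e_1,\dots,\pm e_n\}\cup\{e_{n+1},\dots,e_{n+s}\}\]
are called \emph{directions}, and $N=|U|=2n+s$. The \emph{weight} $|x|$ of a vector $x\in\Gamma$ is the least number of directions with sum $x$. For $u\in U$ we have $|x-u|=|x|\pm1$, and we put
\[\supp(x)=\{u\in U:|x-u|=|x|-1\}.\]
So $\supp(x)$ records the nonzero coordinates of $x$ together with their signs. We call $x$ \emph{simple} if it is the sum of the directions in its support. Finally, let
\[B=\{x\in\Gamma:|x|\le r,\ |x|\equiv r\pmod 2\}.\]

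Let $G$ be a finite abelian group, written additively, with a subgroup $G_0$ of index $2$. Let $G_1$ be the other coset, and read these subscripts modulo $2$. A homomorphism $\varphi:\Gamma\to G$ is \emph{graded} if $\varphi(U)\subseteq G_1$. In that case $\varphi(B)\subseteq G_r$, and we define
\[v=|G_0|,\qquad E=G_r\setminus\varphi(B),\qquad \Delta=|B|-|\varphi(B)|.\]
Thus $E$ is the set of holes and $\Delta$ measures the overlaps.

\begin{theorem}\label{th:group}
For every $r\ge2$ there are $\kappa>0$ and $N_0$ with the following property. Let $\varphi$ be a graded homomorphism with $N\ge N_0$, $s\le\kappa N$ and $\Delta\le\kappa N$. If $r=2$, assume also that $s\ge1$. Then
\[|E|>\frac{v}{(r+2)N}.\]
\end{theorem}

An arbitrary homomorphism becomes graded after a parity coordinate is added.

\begin{lemma}\label{le:parity}
Let $\Gamma'=\Z^n\times(\Z/2\Z)^{s'}$, let $B'$ be its set of vectors of weight at most $r$, and let $\varphi':\Gamma'\to G'$ be a homomorphism to a finite abelian group. Then there is a graded homomorphism with $s=s'+1$ and
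\[v=|G'|,\qquad |E|=|G'\setminus\varphi'(B')|,\qquad\Delta=|B'|-|\varphi'(B')|.\]
\end{lemma}
\begin{proof}
Take $\Gamma=\Gamma'\times\Z/2\Z$, $G=G'\times\Z/2\Z$, $G_0=G'\times\{0\}$ and
\[\varphi(x,i)=(\varphi'(x),\,|x|+i\bmod 2).\]
Forgetting the last coordinate gives bijections $B\to B'$ and $G_r\to G'$ that carry $\varphi$ to $\varphi'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The quotient map $\Z^n\to\Z^n/L$ is injective on $S(n,r)$. Lemma \ref{le:parity} gives a graded homomorphism with $s=1$, $N=2n+1$, $\Delta=0$ and $|E|=\epsilon$. The density is $1-|E|/v$, so Theorem \ref{th:group} gives the bound. For the last two assertions, use $v\ge|S(n,r)|$, together with $|S(n,r)|\sim(2n)^r/r!$ and $|S(n,2)|=2n^2+2n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:even}]
Suppose that there are counterexamples with $n\to\infty$, and let $\varphi:\Z^n\to G=\Z^n/L$ be the quotient map. We first show that every vector of $L$ has even weight.

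Put $A=\varphi(S(n,r))$. Since $|DS(n,r)|\sim2|S(n,r)|$, we have $|A|\sim|G|/2$. For every direction $u$, the map $\varphi$ is injective on $S(n,r)\cup(S(n,r)+u)$. Hence
\[|A\cup(A+\varphi(u))|=|DS(n,r)|=(1-o(1))|G|,\]
and $A+\varphi(u)$ differs from $G\setminus A$ in $o(|G|)$ elements.

As $\varphi(DS(n,r))$ contains more than half of $G$, every element of $G$ is a difference of two of its members. So the Cayley graph of $G$ with steps $\varphi(U)$ has diameter at most $2r+1$. If $L$ contained a vector of odd weight, this graph would not be bipartite, and it would have a closed walk of odd length at most $4r+3$. Translating $A$ along this walk would show that $A$ differs from $G\setminus A$ in $o(|G|)$ elements, which is absurd.

Hence $\varphi$ is graded, with $G_0$ the image of the vectors of even weight, and $s=\Delta=0$. The vectors of $DS(n,r)$ whose weight has the parity of $r$ are exactly those of $B$. The reflection $x\mapsto e_1-x$ preserves $DS(n,r)$ and exchanges the two parities. Therefore $|DS(n,r)|=2|B|$ and $|DS(n,r)|/|G|=1-|E|/v$. This contradicts Theorem \ref{th:group}.
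\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cayley}]
Let $G'$ be the group. Suppose that the connection set consists of $s'$ involutions and $n$ pairs of inverse elements, so that $d=2n+s'$. It defines a homomorphism $\varphi':\Gamma'\to G'$ as in Lemma \ref{le:parity}, with $\varphi'(B')=G'$. The size of $B'$ is the coefficient of $X^r$ in
\[\frac1{1-X}\left(\frac{1+X}{1-X}\right)^n(1+X)^{s'}=\frac{(1+X)^d}{(1-X)(1-X^2)^n}.\]
Each further factor $(1-X^2)^{-1}$ raises this coefficient by at least $1$, and $\lfloor d/2\rfloor-n=\lfloor s'/2\rfloor$. Hence
\[|G'|=|B'|-\Delta\le M(d,r)-\lfloor s'/2\rfloor-\Delta.\]
Since $E=\emptyset$, Theorem \ref{th:group} forces $s'+1>\kappa(d+1)$ or $\Delta>\kappa(d+1)$ when $d$ is large. So $\beta_r=\kappa/3$ will do.
\end{proof}

\section{Proof of the main result}\label{sec:main}
Suppose that Theorem \ref{th:group} fails for some $r$. Then there is a sequence of graded homomorphisms with
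\begin{equation}\label{eq:assume}
N\to\infty,\qquad s=o(N),\qquad\Delta=o(N),\qquad |E|\le\frac{v}{(r+2)N},
\end{equation}
and with $s\ge1$ if $r=2$. All asymptotic notation refers to this sequence, and $N$ is always assumed to be large. Since $v=|B|-\Delta+|E|$, we have $v\sim N^r/r!$. After passing to a subsequence, there is a fixed $c\in\{0,\dots,r\}$ such that
\[m=\frac{N+c}{r+1}\]
is an integer.

A vector of $B$ is \emph{ambiguous} if another vector of $B$ has the same image. There are at most $2\Delta$ ambiguous vectors, and they have at most $\Delta$ images. Call a coordinate \emph{clean} if it is one of the first $n$ and every ambiguous vector vanishes there. At most $s+2r\Delta=o(N)$ coordinates are not clean. (For Theorems \ref{th:main} and \ref{th:even}, the first $n$ coordinates are all clean.) A vector is \emph{clean} if it vanishes outside the clean coordinates. Let $T_j$ be the set of clean simple vectors of weight $j$. For fixed $j$,
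\[|T_j|\sim N^j/j!.\]

\begin{lemma}\label{le:clean}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item No clean vector of weight $r$ is ambiguous.
\item The map $\varphi$ is injective on $T_j$ for $1\le j\le r$.
\item Distinct clean vectors of weight $r+1$ with the same image have disjoint supports.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate from the definition. For (b), given $x,x'\in T_j$, add to both a vector of $T_{r-j}$ that uses none of their coordinates, and apply (a). For (c), subtract a common direction of the two supports and apply (a).
\end{proof}

\begin{lemma}\label{le:pairs}
Let $C$ be a coset of a subgroup $K$ of $G$. There are at most $r|T_{r-2}||K|$ triples $(y,y',t)$ with
\[y,y'\in T_{r-1},\qquad t\in\supp(y)\setminus\supp(y'),\qquad\varphi(y-y')\in C.\]
In particular, the same bound holds for the number of pairs $y\ne y'$ in $T_{r-1}$ with $\varphi(y-y')\in C$.
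\end{lemma}
\begin{proof}
Put $z=y-t$ and $z'=y'-t$. Then $z\in T_{r-2}$, and $z'$ is a clean vector of weight $r$ with $-t\in\supp(z')$. Once $z$ is chosen, $\varphi(z')$ lies in the coset $\varphi(z)-C$. By Lemma \ref{le:clean} (a) there are at most $|K|$ choices for $z'$, and then at most $r$ choices for $t$. These data determine $y$ and $y'$.
\end{proof}

\begin{lemma}\label{le:char}
Uniformly over the characters $\chi$ of $G$ that are nontrivial on $G_0$,
\[\sum_{u\in U}\chi(\varphi(u))=o(N).\]
Consequently, if $K\le G_0$ has bounded index $q$ in $G_0$, then every coset of $K$ in $G_1$ contains $\varphi(u)$ for $(1/q+o(1))N$ directions $u$.
\end{lemma}
\begin{proof}
All but $o(N^r)$ of the $r$-tuples of directions have their sum in $T_r$, and each vector of $T_r$ arises $r!$ times. Also, $\varphi$ maps $T_r$ injectively onto all but $o(v)$ elements of $G_r$. Thus
\[\Big(\sum_{u\in U}\chi(\varphi(u))\Big)^r=r!\sum_{g\in G_r}\chi(g)+o(N^r)=o(N^r).\]
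For the second statement, expand the indicator function of the coset in the $2q$ characters of $G/K$. The two that are trivial on $G_0$ contribute $N/(2q)$ each, and the others contribute $o(N)$.
\end{proof}

We shall count the vectors of weight $r+1$ that have one coordinate equal to $\pm2$. Let
\[P=\{(a,y)\in T_1\times T_{r-1}:a+y\in T_r\}.\]
For $g\in G_{r+1}$, define
\[H(g)=\{a:\varphi(2a+y)=g\text{ for some }(a,y)\in P\},\]
and put
\[f(g)=|H(g)|,\qquad\delta(g)=\sum_{a\in H(g)}a\in\Gamma.\]
By Lemma \ref{le:clean} (b), the vector $y$ is determined by $g$ and $a$. So $f(g)$ is also the number of pairs $(a,y)\in P$ with $\varphi(2a+y)=g$.

\begin{lemma}\label{le:moments}
With sums taken over $g\in G_{r+1}$,
\[\sum_gf(g)=(r+o(1))v,\qquad\sum_g(f(g)-r)^2\le(r+o(1))v.\]
\end{lemma}
\begin{proof}
The first sum is $|P|=r|T_r|$. Next, $\sum_gf(g)(f(g)-1)$ counts ordered pairs of distinct elements $(a,y),(a',y')$ of $P$ with $\varphi(y-y')=2\varphi(a'-a)$. By Lemma \ref{le:clean} (c), each such pair has $r-1$ directions $t\in\supp(y)\setminus\supp(y')$. Applying Lemma \ref{le:pairs} with $K=0$ for each $(a,a')$, we get
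\[\sum_gf(g)(f(g)-1)\le N^2\,\frac{r|T_{r-2}|}{r-1}=(r^2+o(1))v.\]
Now use $(f-r)^2=f(f-1)-(2r-1)f+r^2$.
\end{proof}

Call $g\in G_{r+1}$ \emph{regular} if it satisfies the following conditions.
\begin{enumerate}[label=(R\arabic*)]
\item For every $u\in U$, the element $g-\varphi(u)$ is not in $E$.
\item For every $u\in U$, the element $g-\varphi(u)$ is not the image of an ambiguous vector.
\item Every $x$ with $|x|\le r+1$ and $\varphi(x)=g$ is either simple of weight $r+1$, or equal to $2a+y$ for some $(a,y)\in P$.
\item The set $H(g)$ contains no two opposite directions.
\end{enumerate}
By (R4), a regular element $g$ has $\delta(g)\in T_{f(g)}$, and the support of $\delta(g)$ is $H(g)$.

\begin{lemma}\label{le:regular}
Condition {\rm(R1)} fails for at most $v/(r+2)$ elements, and each of {\rm(R2)--(R4)} fails for $o(v)$ elements.
\end{lemma}
\begin{proof}
Condition (R1) fails at most $N|E|$ times. Condition (R2) fails at most $N\Delta=o(N^2)$ times.

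A vector violating (R3) cannot have weight $r$, by parity. So either it has at most $r-1$ nonzero coordinates, or it has exactly $r$ nonzero coordinates and one of them is not clean. There are $o(N^r)$ such vectors of weight at most $r+1$.

If $a,-a\in H(g)$, then $g=\varphi(2a+y)=\varphi(-2a+y')$, and $y\neq y'$ by Lemma \ref{le:clean} (c). For each $a$, Lemma \ref{le:pairs} leaves $O(N^{r-2})$ possibilities. So (R4) fails $O(N^{r-1})$ times.
\end{proof}

Put $\tau=\varphi(\sum_{u\in U}u)$, and note that $2\tau=0$. The next lemma is the partition identity of \cite{CHL1}, adapted to our setting.

\begin{lemma}\label{le:identity}
If $g$ is regular, then $f(g)=c+j(r+1)$ for some integer $j\ge0$, and
\begin{equation}\label{eq:identity}
(m+j)g=\tau+\varphi(\delta(g)).
\end{equation}
\end{lemma}
\begin{proof}
Let $X$ be the set of vectors of weight at most $r+1$ with image $g$. By (R3), all of them have weight $r+1$. Fix $u\in U$. By (R1) and (R2), exactly one $w\in B$ has image $g-\varphi(u)$, and then $w+u\in X$. A vector $x\in X$ has $u\in\supp(x)$ if and only if $x-u\in B$, that is, if and only if $x=w+u$. So the supports of the vectors in $X$ partition $U$.

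The simple vectors in $X$ have supports of size $r+1$, and the other $f(g)$ have supports of size $r$. Hence $N=(r+1)|X|-f(g)$. This gives $f(g)=c+j(r+1)$ and $|X|=m+j$, with $j\geq0$.

The directions in the support of a simple vector add up to that vector, and those in the support of $2a+y$ add up to $a+y$. Therefore
\[\sum_{u\in U}u=\sum_{x\in X}x-\delta(g).\]
Applying $\varphi$ gives \eqref{eq:identity}.
\end{proof}

\begin{example}
Let $n=r=2$, and apply Lemma \ref{le:parity} to the tiling given by $e_1\mapsto1$, $e_2\mapsto5$ in $\Z/13\Z$. Then $N=5$, $c=1$, $m=2$ and $\tau=(0,1)$. For $g=(6,1)$, the set $X$ consists of $e_1+e_2+e_3$ and $-2e_1-e_2$. Hence $\delta(g)=-e_1$, and \eqref{eq:identity} reads $2(6,1)=(0,1)+(-1,1)$.
\end{example}

Let $\Omega$ be the set of regular elements with $f(g)=c$, and put $p=|\Omega|/v$. Then
\begin{equation}\label{eq:omega}
mg=\tau+\varphi(\delta(g))\quad\text{and}\quad\delta(g)\in T_c\qquad\text{for all }g\in\Omega.
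\end{equation}
Every other regular element has $f(g)\ge c+r+1$. Lemmas \ref{le:moments} and \ref{le:regular} give
\[r+o(1)\ge cp+(c+r+1)\Big(\frac{r+1}{r+2}-p\Big),\]
that is,
\begin{equation}\label{eq:p}
p\ge\frac{c}{r+2}+\frac1{(r+1)(r+2)}-o(1).
\end{equation}
In particular, $p$ is bounded away from $0$. From now on,
\[K=\{g\in G_0:mg=0\}.\]
We treat three cases according to the value of $c$.

\subsection{Case: $c=0$}
We first show that multiplication by $m$ is constant on $G_{r+1}$.

\begin{lemma}\label{le:zero}
If $c=0$, then $mg=\tau$ for every $g\in G_{r+1}$.
\end{lemma}
\begin{proof}
By \eqref{eq:omega}, $mg=\tau$ on $\Omega$, so $\Omega$ lies in one coset of $K$. Hence $q=[G_0:K]\le1/p$ is bounded. It suffices to show that $q=1$. Suppose not, and take a coset $C\subseteq G_{r+1}$ of $K$ that misses $\Omega$.

Consider the tuples $(a,u_1,\dots,u_{r-1})\in U^r$ with $\varphi(2a+u_1+\dots+u_{r-1})\in C$. Fixing all entries except $u_1$ and applying Lemma \ref{le:char}, we see that there are $(1/q+o(1))N^r$ of them. Each pair $(a,y)\in P$ with $\varphi(2a+y)\in C$ accounts for $(r-1)!$ tuples. Therefore
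\[\sum_{g\in C}f(g)\le(r+o(1))|C|.\]

By Lemma \ref{le:char} again, (R1) fails for at most $(1/q+o(1))N|E|$ elements of $C$. So at least $(\frac{r+1}{r+2}-o(1))|C|$ elements of $C$ are regular, and each of them has $f(g)\ge r+1$. This is impossible, since $(r+1)^2/(r+2)>r$.
\end{proof}

Suppose that a regular element $g$ has $f(g)=r+1$. By \eqref{eq:identity} with $j=1$ and Lemma \ref{le:zero}, we get $g=\varphi(\delta(g))$, where $\delta(g)\in T_{r+1}$. Take $a\in H(g)$, and write $g=\varphi(2a+y)$. The vectors $\delta(g)$ and $2a+y$ are distinct, and both supports contain $a$. This contradicts Lemma \ref{le:clean} (c).

Hence every regular element has $f(g)=0$ or $f(g)\ge2r+2$, and in both cases $(f(g)-r)^2\ge r^2$. Lemmas \ref{le:moments} and \ref{le:regular} now give
\[\frac{r+1}{r+2}\,r^2\le r+o(1),\]
which is false for $r\ge2$. So $c\ne0$.

\subsection{Case: $1\le c\le r-1$}
The following lemma is the key step, and it will also be used for $c=r$.

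\begin{lemma}\label{le:kernel}
If $1\le c\le r$, then $|K|\le(1+o(1))/p$.
\end{lemma}
\begin{proof}
By \eqref{eq:omega} and Lemma \ref{le:clean} (b), all elements of $\Omega$ in one coset $C$ of $K$ have the same vector $\delta(g)$. Hence they have the same nonempty set $H(g)$. Choose a direction $a_C$ from this set, and write
\[g=\varphi(2a_C+y_g)\qquad\text{for }g\in\Omega\cap C.\]

We count the ordered pairs $(g,g')$ of distinct elements of $\Omega$ that lie in the same coset of $K$. There are $v/|K|$ cosets in $G_{r+1}$, so the Cauchy--Schwarz inequality gives at least $p^2v|K|-pv$ such pairs.

On the other hand, a pair is determined by $(a_C,y_g,y_{g'})$. Here $y_g\ne y_{g'}$ and $\varphi(y_g-y_{g'})=g-g'\in K$. By Lemma \ref{le:pairs}, the number of pairs is at most
\[Nr|T_{r-2}||K|=O(v|K|/N).\]
Hence $(p^2-O(1/N))|K|\le p$.
\end{proof}

So $|K|$ is bounded. By \eqref{eq:omega}, elements of $\Omega$ in different cosets of $K$ have different vectors $\delta(g)\in T_c$. Therefore
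\[pv=|\Omega|\le|K||T_c|=O(N^c),\]
which is impossible for $c\le r-1$.

\subsection{Case: $c=r$}
By \eqref{eq:p}, we now have $p\ge7/12-o(1)$. Lemma \ref{le:kernel} gives $|K|<2$. So multiplication by $m$ is injective on each of $G_0$ and $G_1$. Put
\[Q=\{(a,y)\in P:\varphi(2a+y)\in\Omega\}.\]
Each element of $\Omega$ arises from $r$ pairs, so
\begin{equation}\label{eq:Q}
|Q|=rpv=(p+o(1))N|T_{r-1}|.
\end{equation}
For $(a,y)\in Q$ and $g=\varphi(2a+y)$, define
\[w(a,y)=\delta(g)-a\in T_{r-1}.\]
Then \eqref{eq:omega} becomes
\begin{equation}\label{eq:w}
\varphi(w(a,y))=m\varphi(y)+(2m-1)\varphi(a)-\tau.
\end{equation}
For fixed $a$, it follows from \eqref{eq:w} and Lemma \ref{le:clean} (b) that $y\mapsto w(a,y)$ is injective.

\begin{lemma}\label{le:half}
If $c=r$, then $(2m-1)g=0$ for every $g\in G_0$.
\end{lemma}
\begin{proof}
Write $\psi(u)=(2m-1)\varphi(u)$ for $u\in U$, and let $\mu$ be the size of the largest fibre of $\psi$. We count the triples $(a,a',y)$ with $(a,y),(a',y)\in Q$. By the Cauchy--Schwarz inequality and \eqref{eq:Q}, their number is at least
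\[|Q|^2/|T_{r-1}|=(p+o(1))N|Q|.\]
At most $\mu|Q|$ of them have $\psi(a)=\psi(a')$.

Now fix $a,a'$ with $\psi(a)\ne\psi(a')$. By \eqref{eq:w},
\[\varphi\big(w(a,y)-w(a',y)\big)=\psi(a)-\psi(a')\ne0,\]
and the right side does not depend on $y$. Different vectors $y$ give different pairs $(w(a,y),w(a',y))$. So Lemma \ref{le:pairs} leaves $O(N^{r-2})$ choices for $y$. Altogether, $O(N^r)=O(|Q|)$ triples have $\psi(a)\ne\psi(a')$. It follows that
\[\mu\ge(p-o(1))N\ge(7/12-o(1))N.\]

Let $K'=\{g\in G_0:(2m-1)g=0\}$. If $K'\ne G_0$, choose a character $\chi$ of $G$ that is trivial on $K'$ but not on $G_0$. Then $\chi\circ\varphi$ is constant on each fibre of $\psi$, so
\[\Big|\sum_{u\in U}\chi(\varphi(u))\Big|\ge\mu-(N-\mu)\ge(1/6-o(1))N.\]
This contradicts Lemma \ref{le:char}.
\end{proof}

By Lemma \ref{le:half}, $(2m-1)g$ takes a single value $\sigma$ on $G_{r-1}$. Moreover, $2(2m-1)g=0$ for all $g\in G$, because $2G\subseteq G_0$. Doubling \eqref{eq:w}, we obtain
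\[2\varphi(w(a,y))=2m\varphi(y)=\varphi(y)+\sigma.\]
Thus every $w(a,y)$ belongs to
\[W=\{w\in T_{r-1}:2\varphi(w)-\sigma\in\varphi(T_{r-1})\}.\]
Some direction $a$ occurs in at least $|Q|/N$ pairs of $Q$, and $y\mapsto w(a,y)$ is injective. Hence $|W|\ge(p-o(1))|T_{r-1}|$.

Each $w\in W$ can be written in $r-1$ ways as $z+t$ with $z\in T_{r-2}$ and $t\in\supp(w)$. By averaging, there are a vector $z\in T_{r-2}$ and a set $U'\subseteq T_1$ with
\begin{equation}\label{eq:Uprime}
|U'|\ge\frac{(r-1)|W|}{|T_{r-2}|}\ge(7/12-o(1))N
\end{equation}
such that $z+t\in W$ for all $t\in U'$. For $t\in U'$, choose $y_t\in T_{r-1}$ with $\varphi(y_t)=2\varphi(z+t)-\sigma$, and put $x_t=y_t-2t$. All the vectors $x_t$ have the same image $2\varphi(z)-\sigma$.

\medskip
\textbf{Suppose that $r\ge3$.} If $t\in\supp(y_t)$, then $x_t\in T_{r-1}$ and $-t\in\supp(x_t)$. By Lemma \ref{le:clean} (b), all such $x_t$ coincide. So this happens for at most $r-1$ directions $t$.

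For every other $t\in U'$, the vector $x_t$ is clean of weight $r+1$. It has a unique coordinate of absolute value at least $2$, and that coordinate, with its sign, determines $t$. So these vectors are distinct, and by Lemma \ref{le:clean} (c) their supports are disjoint. Each support has at least $r-1\ge2$ elements. Hence $|U'|\le N/2+r-1$, contrary to \eqref{eq:Uprime}.

\medskip
\textbf{Suppose that $r=2$.} Then $z=0$. Since $s\ge1$, there is a direction $e=e_{n+1}$ with $2e=0$. As $\varphi(e)\in G_1$ and $2m-1$ is odd, we have $\sigma=(2m-1)\varphi(e)=\varphi(e)$. For any $t\in U'$, it follows that
\[\varphi(2t)=\varphi(y_t+e).\]
The vectors $2t$ and $y_t+e$ are distinct elements of $B$, and $2t$ is clean of weight $2$. This contradicts Lemma \ref{le:clean} (a).

\medskip
Every value of $c$ has been excluded, so no sequence satisfying \eqref{eq:assume} exists. This proves Theorem \ref{th:group}, and with it Theorems \ref{th:main}, \ref{th:even} and \ref{th:cayley}. \qed

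\section{Concluding remarks}\label{sec:concluding}
We have shown that a lattice packing by Lee spheres of a fixed radius $r\geq2$ leaves a proportion at least of order $1/n$ uncovered. We have not computed $n_0(r)$, and the proof does not apply to nonlinear codes, because \eqref{eq:identity} is an equation in the quotient group.

The order $1/n$ is the limit of this argument: once $N|E|$ exceeds $v$, every element may be adjacent to a hole. In the binary Hamming space this order is attained, since the Preparata codes \cite{Pr} of length $\ell=4^k-1$ and minimum distance $5$ have density $1-(\ell-1)/(\ell+1)^2$. For linear Lee codes of packing radius $2$, our upper bound is still far from the density $2/3$ of \cite{XiZ}, and we do not settle the following question, which goes back to \cite{XuZ}.

\begin{problem}
Is there a sequence of lattice packings of $\Z^n$ by $S(n,2)$ whose density tends to $1$ as $n\to\infty$?
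\end{problem}

Theorem \ref{th:even} omits distance $6$, where the last step of the proof fails if the vectors $3t$ all have the same image. This happens when $L$ consists of the vectors of even weight that reduce modulo $3$ into a ternary linear code of minimum distance $5$.

For diameter $2$, Theorem \ref{th:cayley} has the same strength as Theorem \ref{th:main}, up to the constant. For larger diameters it is weaker, because our proof tolerates only $o(N)$ overlaps.

\begin{problem}
For fixed $r\ge3$, does every abelian Cayley graph of diameter $r$ and large degree $d$ miss the bound $M(d,r)$ by at least a constant times $d^{r-1}$?
\end{problem}

\end{document}
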